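\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\w}{\omega}
\newcommand{\io}{\in\omega}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\seqm}[1]{\langle #1\colon m\io\rangle}
\DeclareMathOperator{\Anc}{Anc}

\begin{document}

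\title[Compact spaces of infinite sequential order]{Compact spaces of infinite sequential order and Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \textit{sequential order} of a sequential space is the number of times one has to take limits of convergent sequences in order to reach the closure of an arbitrary set. Assuming $\frakb=\frakc$, we construct a compact sequential space of order $\alpha$ for every $1\le\alpha\le\w+1$. Hence neither Martin's axiom nor the Proper Forcing Axiom imposes a finite bound on the sequential order of compact spaces. The result also applies to dual balls of Banach spaces.
\end{abstract}

\subjclass[2020]{Primary: 54D55, 54D30, 54A35. Secondary: 03E17, 03E50, 06E15, 46B50.}
\keywords{sequential order, compact sequential spaces, bounding number, Martin's axiom, Proper Forcing Axiom, Stone spaces}

\maketitle

\section{Introduction}

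In a sequential space the closure of a set is obtained by repeatedly adjoining limits of convergent sequences. Arhangel'ski\u{\i} and Franklin \cite{AF68} measured the length of this process by the following ordinal.

\begin{definition}\label{def:order}
For a subset $A$ of a space $X$ put $A^{(0)}=A$, let $A^{(\alpha+1)}$ be the set of limits of convergent sequences with terms in $A^{(\alpha)}$, and let $A^{(\lambda)}=\bigcup_{\alpha<\lambda}A^{(\alpha)}$ for limit $\lambda$. The space $X$ is \textit{sequential} if $A^{(\w_1)}=\overline{A}$ for every $A\sub X$. Its \textit{sequential order} is then the least $\alpha$ such that $A^{(\alpha)}=\overline{A}$ for every $A\sub X$.
\end{definition}

Every order up to $\w_1$ occurs among countable spaces. Which orders occur among \textit{compact} spaces is an old problem. The one-point compactification of the Isbell--Mr\'owka space of a maximal almost disjoint family has order $2$ (Franklin \cite{Fra67}), and no larger order is known in ZFC. Under the Continuum Hypothesis all orders up to $\w_1$ are attained (Ba\v{s}kirov \cite{Bas74}; see also Kannan \cite{Kan81}).

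Much less has been achieved under forcing axioms. The problem is particularly natural under the Proper Forcing Axiom (PFA), since then every compact space of countable tightness is sequential (Balogh \cite{Bal89}). Dow \cite{Dow05} obtained a compact space of order $4$ from $\frakb=\frakc$, and, as far as we know, no order above $5$ has been reported under Martin's axiom or PFA. In the opposite direction, Dow \cite{Dow11} proved under PFA that there is no compact scattered space of height greater than $\w$ in which the sequential orders and the scattering heights coincide. This left open the question whether Martin's axiom or PFA imposes a finite bound on the sequential order of compact spaces; see Dow's problem article \cite{Dow07}.

We answer this question in the negative. In Theorem \ref{thm:main} we show that $\frakb=\frakc$, a consequence of either axiom, yields compact sequential spaces of every finite order, of order $\w$, and of order $\w+1$. We do not settle the problem in ZFC, and we do not reach the orders above $\w+1$.

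The basic step of the construction is the one used by Sobota and Zdomskyy \cite{SZ21}, who work in the tradition of Fedorchuk \cite{Fed76}. An unwanted sequence is destroyed by choosing small neighbourhoods of the terms of a subsequence and declaring their union to be clopen. In the second example of \cite{SZ21} the neighbourhoods shrink so quickly that the union stays in a fixed ambient family of sets, which protects a global feature of the algebra. For us the unwanted sequences are those which reach their limits too early, the ambient family is the summable ideal, and the protected feature is a point at infinity. Arranging sets in levels is the scheme of \cite{Bas74} and \cite{Dow05}. Shrinking countably many neighbourhoods against fewer than $\frakb$ sets is a standard technique, see van Douwen \cite{vD84} and \cite{Dow05}.

What is new is that we do not require the extensions to be simple, that is, to split only one point. A new set may split many old points, and its level need not be the scattering height of any point. We prove instead that, for each $k$, a point lies in all the tails of only boundedly many sets of level $k$ (Lemma \ref{lem:bound}). This turns out to be enough for sequentiality.

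\section{Preliminaries}

Compact spaces are Hausdorff. The Stone space of a Boolean algebra $\aA$ is denoted by $St(\aA)$, and elements of $\aA$ are identified with clopen subsets of $St(\aA)$. The phrase \textit{almost all} means all but finitely many. The cardinal $\frakb$ is the least size of a subset of $\w^\w$ which is not eventually dominated by a single function. It is regular and uncountable; see Blass \cite{Bla10} for this and for the other cardinal characteristics mentioned below.

\subsection{Systems}

Our algebras will be generated by subsets of $\w$ which are built recursively as countable unions. We need to remember how each set was built. The sets are indexed by ordinals, so that $y<w$ means that $y$ was built before $w$.

\begin{definition}
A \textit{system} consists of a set of ordinals $G\supseteq\w$, a \textit{level} function $\ell\colon G\to\w$ with $\ell^{-1}(0)=\w$, and, for every $y\in G\sm\w$,
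\begin{itemize}
\item a one-to-one sequence $\seqm{y_m}$ of elements of $G$ which are smaller than $y$ and have level $\ell(y)-1$,
\item a function $f_y\in\w^\w$.
\end{itemize}
We write $G_k=\ell^{-1}(k)$. For $r\io$ put $D^r(y)=\{y\}$ if $y\io$, and
\[D^r(y)=\{y\}\cup\bigcup_{m\ge r}D^{f_y(m)}(y_m)\]
otherwise. Let $D^r_j(y)=D^r(y)\cap G_j$. The sets $T^r(y)=D^r_0(y)\sub\w$ are the \textit{tails} of $y$.
\end{definition}

The sets $D^r(y)$ decrease with $r$. Every element of $D^r(y)\sm\{y\}$ is smaller than $y$ and has a lower level. The set $D^r_j(y)$ is non-empty exactly when $j\le\ell(y)$, and it equals $\{y\}$ when $j=\ell(y)$.

A set $S\sub G$ is \textit{$j$-centered} if $\bigcap_{y\in F}D^r_j(y)\ne\emptyset$ for every $r\io$ and every finite non-empty $F\sub S$. We say \textit{centered} for $0$-centered. For an ultrafilter $\uU$ on the set $G_j$ we define the set of its \textit{ancestors},
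\[\Anc(\uU)=\big\{y\in G\colon\ D^r_j(y)\in\uU\text{ for every }r\io\big\}.\]
This set is $j$-centered.

\begin{lemma}\label{lem:basic}
The following statements hold in every system.
\begin{enumerate}
\item If $u\in D^r(y)$, then $D^s(u)\sub D^r(y)$ for some $s\io$.
\item Every $j$-centered set is centered.
\item If $\uU$ is an ultrafilter on $G_j$, then $D^r_j(y)\in\uU$ if and only if $\Anc(\uU)\cap D^r(y)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows by induction on $\ell(y)$. For (2), if $u\in\bigcap_{y\in F}D^r_j(y)$ with $F$ finite, then by (1) some tail of $u$ is contained in $\bigcap_{y\in F}T^r(y)$.

In (3), the implication from right to left follows from (1). We prove the converse by induction on $\ell(y)$. Let $D^r_j(y)\in\uU$. If $y\in\Anc(\uU)$, we are done. Otherwise $\ell(y)>j$ and $D^s_j(y)\notin\uU$ for some $s>r$. Then $D_j^{f_y(m)}(y_m)\in\uU$ for some $m\in[r,s)$, and the inductive hypothesis applies to $y_m$.
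\end{proof}

\subsection{Admissible systems}

For $d,y\in G$ and $r\io$ put
\[d^\uparrow=\big\{u\in G\colon\text{ every tail of $u$ contains a tail of $d$}\big\},\]
\[[y,r]=\big\{d\in G\colon\ d^\uparrow\cap D^r(y)\ne\emptyset\big\}.\]
The set $d^\uparrow$ is centered and contains $d$, so $D^r(y)\sub[y,r]$. By Lemma \ref{lem:basic}(1),
\begin{equation}\label{eq:tail}
d\in[y,r]\quad\Longrightarrow\quad T^r(y)\text{ contains a tail of }d.
\end{equation}
For $y\notin\w$ and $r\le s$ we also have
\begin{equation}\label{eq:split}
[y,r]=[y,s]\cup\bigcup_{r\le m<s}[y_m,f_y(m)].
\end{equation}
Whether $d\in[y,r]$ holds does not depend on the elements of $G$ above $\max(d,y,\w)$.

\begin{definition}\label{def:admissible}
A system $G$ is \textit{admissible} if every $w\in G\sm\w$ satisfies the following conditions for all $y\in G\cap w$ and $r,j\io$.
\begin{enumerate}[({A}1)]
\item If $\ell(y)=\ell(w)$, then $w_m\in[y,0]$ for only finitely many $m$.
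\item The set $\{m\colon w_m\in[y,r]\}$ is finite or cofinite.
\item For almost all $m$: if $T^r(y)$ contains a tail of $w_m$, then it contains $T^{f_w(m)}(w_m)$.
\item Let $F\sub G\cap w$ be finite and non-empty, and let $W=\bigcap_{x\in F}D^r_j(x)$. For almost all $m$: if $W$ meets $D_j^{f_w(m)}(w_m)$, then it meets $D^s_j(w_m)$ for every $s\io$.
\end{enumerate}
\end{definition}

Condition (A1) says that $w$ is not redundant, (A2) is a convergence requirement on $\seqm{w_m}$, and (A3) and (A4) say that $f_w$ grows quickly.

\begin{lemma}\label{lem:admissible}
Let $G$ be admissible.
\begin{enumerate}
\item $\bigcap_{r\io}D^r(w)=\{w\}$ for every $w\in G$.
\item If $w\in G\sm\w$, $y\in G\cap w$, and $w_m\in[y,r]$ for infinitely many $m$, then $w\in[y,r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $\ell(w)$, the case $\ell(w)=0$ being trivial. Let $u\in D^0(w)\sm\{w\}$ and apply (A4) with $F=\{u\}$ and $j=\ell(u)$, so that $W=\{u\}$. For almost all $m$, if $u\in D^{f_w(m)}(w_m)$, then $u\in\bigcap_sD^s(w_m)=\{w_m\}$. As the $w_m$ are distinct, $u$ belongs to only finitely many of the sets $D^{f_w(m)}(w_m)$. Hence $u\notin D^r(w)$ for large $r$.

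(2) We use induction on $\ell(y)$. Suppose first that $y\notin\w$ and that, for some $i\ge r$, the set $[y_i,f_y(i)]$ contains infinitely many $w_m$. By the inductive hypothesis, $w\in[y_i,f_y(i)]\sub[y,r]$.

Otherwise, by (A2) and \eqref{eq:split}, each of the sets $[y,s]$ contains almost all $w_m$. By \eqref{eq:tail} and (A3), each tail of $y$ then contains $T^{f_w(m)}(w_m)$ for almost all $m$, and so it contains a tail of $w$. Thus $y\in w^\uparrow$ and $w\in[y,r]$.
\end{proof}

\section{Centered sets}

The two lemmas of this section are theorems of ZFC. The first is the main ingredient of the paper.

\begin{lemma}\label{lem:bound}
Let $G$ be an admissible system. For every $k\io$ there is $N_k\io$ such that every centered subset of $G_k$ has at most $N_k$ elements.
\end{lemma}
\begin{proof}
We use induction on $k$. Clearly $N_0=1$ works. Let $k\ge1$, put $A=N_0+\ldots+N_{k-1}$, and suppose that $G_k$ has arbitrarily large finite centered subsets. A $k$-centered subset of $G_k$ has at most one element. Hence there is a largest $j<k$ such that $G_k$ has arbitrarily large finite $j$-centered subsets. Fix $C\io$ such that, for $j<i\le k$, every $i$-centered subset of $G_k$ has at most $C$ elements.

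\medskip

\noindent\textit{Configurations.} Call a triple $(L,Y,w)$ a \textit{configuration} if:
\begin{enumerate}[(i)]
\item $L\sub\bigcup_{j<i<k}G_i$ is finite, $Y\sub G_k$ is finite and non-empty, $w\in G$, and $j<\ell(w)\le k$;
\item $x<y<w$ for all $x\in L$ and $y\in Y$, and $y<w$ for all $y\in Y$;
\item $L\cup Y\cup\{w\}$ is $j$-centered;
\item for every $y\in Y$, only finitely many $w_m$ belong to $[y,0]$.
\end{enumerate}
The \textit{size} of the configuration is $|Y|$. Put
\[\tau(L)=\big(|L\cap G_{j+1}|,\ldots,|L\cap G_{k-1}|\big)\]
and order such tuples lexicographically, the lowest level being the most significant. The \textit{type} of the configuration is the pair $(\tau(L),\ell(w))$. A type $(\tau',l')$ is \textit{better} than $(\tau,l)$ if $\tau'>\tau$, or if $\tau'=\tau$ and $l'<l$.

By Lemma \ref{lem:basic}(2) we have $|L|\le A$, so there are only finitely many types. If $S\sub G_k$ is a finite $j$-centered set with at least two elements and $w=\max S$, then $(\emptyset,S\sm\{w\},w)$ is a configuration, by (A1). So some type has configurations of arbitrarily large size. Let $(\tau,l)$ be the best such type, and let $B\io$ bound the sizes of all configurations of better types. Fix a configuration $(L,Y,w)$ of type $(\tau,l)$ with
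\begin{equation}\label{eq:size}
|Y|>AC+2(B+1).
\end{equation}
We will find a configuration of a better type and of size greater than $B$, which is a contradiction.

\medskip

\noindent\textit{Passing from $w$ to one of the $w_m$.} Choose $r\io$ so large that:
\begin{enumerate}[(a)]
\item for $j<i<k$, no element of $G_i$ belongs to $D^r(y)$ for more than $C$ elements $y\in Y$;
\item $D^r(x)\cap L=\{x\}$ for every $x\in L$.
\end{enumerate}
We can get (a) because no subset of $Y$ with $C+1$ elements is $i$-centered, and (b) by Lemma \ref{lem:admissible}(1). Put
\[W=\bigcap_{x\in L\cup Y}D^r_j(x).\]
By (iii), $W$ meets $D^s_j(w)$ for every $s$. Since $\ell(w)>j$, it follows that $W$ meets $D_j^{f_w(m)}(w_m)$ for infinitely many $m$. By (ii), (A4) and (iv), we can choose $d=w_m$ such that
\begin{equation}\label{eq:d}
d\notin L,\qquad d\notin\bigcup_{y\in Y}[y,0],\qquad W\cap D^s_j(d)\ne\emptyset\ \text{ for every }s\io.
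\end{equation}
In particular $\ell(d)\ge j$. If $\ell(d)=j$, then $d\in W\sub D^r(y)\sub[y,0]$ for any $y\in Y$, contrary to \eqref{eq:d}. Thus $j<\ell(d)=l-1<k$.

Let $\uU$ be an ultrafilter on $G_j$ containing $W$ and all the sets $D^s_j(d)$. Then $d\in\Anc(\uU)$. By Lemma \ref{lem:admissible}(1) the sets $D^s_j(d)$ have empty intersection, so $\uU$ is non-principal. Consequently all ancestors of $\uU$ have level greater than $j$. By Lemma \ref{lem:basic}(3), for each $x\in(L\cup Y)\sm\Anc(\uU)$ we can choose
\[u(x)\in\Anc(\uU)\cap D^r(x),\]
and then $u(x)<x$ and $j<\ell(u(x))<\ell(x)$.

Put $Y'=Y\cap\Anc(\uU)$. The set $\Anc(\uU)$ is centered, so it has at most $A$ elements of level below $k$. By (a), each of them equals $u(y)$ for at most $C$ elements $y\in Y\sm Y'$. Hence $|Y\sm Y'|\le AC$, and \eqref{eq:size} gives
\begin{equation}\label{eq:Yprime}
|Y'|>2(B+1).
\end{equation}
Next put
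\[L'=\big(L\cap\Anc(\uU)\big)\cup\big\{u(x)\colon x\in L\sm\Anc(\uU)\big\}.\]
Every element of $L'$ is smaller than every element of $Y$. The set $L'\cup Y'\cup\{d\}$ is contained in $\Anc(\uU)$, so it is $j$-centered.

We claim that either $L'=L$ or $\tau(L')>\tau$. Indeed, suppose that $L\sm\Anc(\uU)\ne\emptyset$ and let $x$ be an element of this set of the lowest level. All elements of $L$ of level at most $\ell(u(x))$ remain in $L'$. Moreover $u(x)\in L'\sm L$, by (b). Hence $\tau(L')>\tau$. Since $d\notin L$, in both cases we have
\begin{equation}\label{eq:type}
\tau(L')\ge\tau\qquad\text{and}\qquad\tau(L'\cup\{d\})>\tau.
\end{equation}

\medskip

\noindent\textit{A better configuration.} Let $Y^-=\{y\in Y'\colon y<d\}$ and $Y^+=\{y\in Y'\colon y>d\}$. These sets partition $Y'$, because $\ell(d)<k$. By \eqref{eq:Yprime}, one of them has more than $B+1$ elements.

Suppose that $|Y^-|>B+1$. For $y\in Y^-$ we have $y<d$ and $d\notin[y,0]$. By Lemma \ref{lem:admissible}(2), only finitely many $d_m$ belong to $[y,0]$. So $(L',Y^-,d)$ is a configuration. Its type $(\tau(L'),l-1)$ is better than $(\tau,l)$ by \eqref{eq:type}, and its size exceeds $B$.

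Suppose that $|Y^+|>B+1$, and let $w'=\max Y^+$. By (A1), the triple $(L'\cup\{d\},Y^+\sm\{w'\},w')$ is a configuration. Its type is better than $(\tau,l)$ by \eqref{eq:type}, and its size exceeds $B$.

Both cases contradict the choice of $B$.
\end{proof}

The second lemma will give us both condition (A2) and the sequential compactness of our spaces. It lets us avoid any assumption on the splitting number.

\begin{lemma}\label{lem:subsequence}
Let $G$ be an admissible system and $\seqm{A_m}$ a sequence of centered subsets of $G$. Put
\[I(y,r)=\big\{m\io\colon A_m\cap D^r(y)\ne\emptyset\big\}.\]
There is an infinite $M\sub\w$ such that, for all $y\in G$ and $r\io$, one of the sets $M\cap I(y,r)$ and $M\sm I(y,r)$ is finite.
\end{lemma}
\begin{proof}
For infinite $M\sub\w$ let
\[S(M)=\big\{y\in G\colon M\sm I(y,r)\text{ is finite for every }r\io\big\}.\]
This set is centered. Indeed, given a finite non-empty $F\sub S(M)$ and $r\io$, pick $m\in\bigcap_{y\in F}I(y,r)$. By Lemma \ref{lem:basic}(1), each $T^r(y)$ with $y\in F$ contains a tail of an element of the centered set $A_m$. So these sets have a common point.

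If $M'$ is infinite and almost contained in $M$, then $S(M')\supseteq S(M)$. By Lemma \ref{lem:bound}, we can choose infinite sets $\w=M_{-1}\supseteq M_0\supseteq M_1\supseteq\ldots$ such that $|S(M_k)\cap G_k|$ is as large as possible among the infinite subsets of $M_{k-1}$. Let $M$ be an infinite set almost contained in every $M_k$. Then $S(M')=S(M)$ for every infinite $M'\sub M$.

We show by induction on $\ell(y)$ that $M$ is as required. Suppose that $M'=M\cap I(y,r)$ is infinite. If $y\notin\w$ and $M\cap I(y_i,f_y(i))$ is infinite for some $i\ge r$, then by the inductive hypothesis $M$ is almost contained in $I(y_i,f_y(i))\sub I(y,r)$. Otherwise $M'$ is almost contained in every $I(y,s)$. Then $y\in S(M')=S(M)$, and again $M\sm I(y,r)$ is finite.
\end{proof}

\section{The example}

For $T\sub\w$ let $\nu(T)=\sum_{n\in T}1/(n+1)$. The next lemma is the only place where $\frakb=\frakc$ is used.

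\begin{lemma}\label{lem:construction}
Assuming $\frakb=\frakc$, there is an admissible system $G$ such that:
\begin{enumerate}
\item $\nu(T^0(y))<\infty$ for every $y\in G$;
\item for every $k\io$ and every infinite $B\sub G_k$ there is $y\in G_{k+1}$ such that $B\cap[y,0]$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle B_w\colon\w\le w<\frakc\rangle$ list the countably infinite subsets of $\frakc$, each of them cofinally often. We start with $G_0=\w$ and decide by recursion on $w\in[\w,\frakc)$ whether $w\in G$. Assume that $G\cap w$ is an admissible system satisfying (1).

We leave $w$ out of $G$ unless there is $k\io$ such that $B_w\sub G_k\cap w$ and $B_w\cap[y,0]$ is finite for every $y\in G_{k+1}\cap w$. If there is such a $k$, we put $w$ into $G_{k+1}$, with the following data.

Enumerate $B_w$ without repetitions and apply Lemma \ref{lem:subsequence}, in the system $G\cap w$, to the centered sets $d^\uparrow$ for $d\in B_w$. We get a one-to-one sequence $\seqm{w_m}$ in $B_w$ satisfying (A2). Condition (A1) holds by the choice of $k$. If $k=0$, pass to a further subsequence with $w_m\ge2^m$.

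Each instance of (A3) or (A4) holds as soon as $f_w$ eventually dominates a certain function $g\in\w^\w$. For (A3), let $g(m)$ be the least $s$ with $T^s(w_m)\sub T^r(y)$. For (A4), let $g(m)$ be the least $s$ with $W\cap D^s_j(w_m)=\emptyset$. In both cases put $g(m)=0$ if there is no such $s$. There are fewer than $\frakc=\frakb$ instances, so one function $f_w$ satisfies all of them.

If $k\ge1$, then the tails of $w_m$ have finite $\nu$-measure and, by Lemma \ref{lem:admissible}(1), empty intersection. By increasing $f_w$ we may therefore assume that $\nu(T^{f_w(m)}(w_m))\le2^{-m}$ for all $m$. Thus (1) holds for $w$, whatever the value of $k$. This completes the recursion.

To check (2), we may assume that $B$ is countable. Since $\frakc=\frakb$ is regular, $B=B_w$ for some $w>\sup B$. If no $y\in G_{k+1}\cap w$ is as required, then $w\in G_{k+1}$, and all the $w_m$ belong to $B\cap[w,0]$.
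\end{proof}

\begin{theorem}\label{thm:main}
Assuming $\frakb=\frakc$, for every ordinal $\alpha$ with $1\le\alpha\le\w+1$ there is a separable zero-dimensional compact sequential space of sequential order $\alpha$.
\end{theorem}
\begin{proof}
Let $G$ be given by Lemma \ref{lem:construction}. For $1\le\delta\le\w$, let $\aA_\delta$ be the algebra of subsets of $\w$ generated by the tails of all $y\in G$ with $\ell(y)<\delta$, and let $K_\delta=St(\aA_\delta)$. The algebra contains all singletons, so $\w$ is a dense set of isolated points of $K_\delta$. We will show that $K_\delta$ is sequential, of order $\delta$ if $\delta<\w$ and of order $\w+1$ if $\delta=\w$.

Fix $\delta$. For $p\in K_\delta$ let $\Anc(p)$ be the set of those $y$ of level below $\delta$ all of whose tails belong to $p$. Extending $p$ to an ultrafilter on $\w$ and applying Lemma \ref{lem:basic}(3), we get
\begin{equation}\label{eq:point}
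T^r(y)\in p\quad\Longleftrightarrow\quad\Anc(p)\cap D^r(y)\ne\emptyset\qquad\quad(\ell(y)<\delta).
\end{equation}
Hence $p$ is determined by $\Anc(p)$. The set $\Anc(p)$ is centered, so by Lemma \ref{lem:bound} it is countable. By \eqref{eq:point} and Lemma \ref{lem:subsequence}, every sequence in $K_\delta$ has a subsequence along which membership in each generator of $\aA_\delta$ is eventually constant. Thus $K_\delta$ is sequentially compact.

\medskip

\noindent\textit{The lower bound.} We show by induction on $k<\delta$ that every point of $\w^{(k)}$ has an ancestor of level at most $k$. For $k=0$ this is clear. Let $k+1<\delta$ and let $p=\lim_mp_m$, where $p_m\in\w^{(k)}$. After passing to a subsequence, there are $i\le k$ and $u_m\in\Anc(p_m)\cap G_i$ such that the $u_m$ are all equal or pairwise distinct.

If they are all equal, their common value is an ancestor of $p$. If they are distinct, Lemma \ref{lem:construction}(2) gives $y\in G_{i+1}$ such that $u_m\in[y,0]$ for infinitely many $m$. For these $m$ we have $T^0(y)\in p_m$, by \eqref{eq:tail}. Hence $T^0(y)\in p$, and by \eqref{eq:point} the point $p$ has an ancestor of level at most $i+1$. This completes the induction.

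By Lemma \ref{lem:construction}(1), no finite union of tails covers $\w$. So there is a point $p_\infty\in K_\delta$ which contains no tail and therefore has no ancestors. It belongs to $\overline{\w}$, but not to $\w^{(k)}$ for any $k<\delta$. If $\delta=\w$, it follows that $p_\infty\notin\w^{(\w)}$ as well.

\medskip

\noindent\textit{The upper bound.} Let $A\sub K_\delta$ and $p\in\overline{A}$. For $q\in K_\delta$ let $\mu(q)$ be the least level of an element of $\Anc(q)\sm\Anc(p)$, with $\mu(q)=\w$ if this set is empty. We first prove the following statement.

\begin{enumerate}[$(*)$]
\item Let $U$ be a clopen neighbourhood of $p$, and let $p\in\overline{C_m}$ for every $m\io$. There are points $q_m\in C_m\cap U$, an infinite $M\sub\w$ and a point $q=\lim_{m\in M}q_m\in U$ such that $\Anc(q)\supseteq\Anc(p)$ and, if $\mu(q)<\w$, then $\mu(q_m)<\mu(q)$ for almost all $m\in M$.
\end{enumerate}

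For each $y\notin\Anc(p)$ of level below $\delta$ fix $r(y)$ with $T^{r(y)}(y)\notin p$. Choose the points $q_m\in C_m\cap U$ recursively, so that each of the following neighbourhoods of $p$ contains almost all of them:
\begin{itemize}
\item the sets $T^r(y)$, for $y\in\Anc(p)$ and $r\io$;
\item the complements of the sets $T^{r(y)}(y)$, for $y\in\Anc(q_i)\sm\Anc(p)$ and $i\io$.
\end{itemize}
This is possible by bookkeeping, since $p$ and each $q_i$ contribute only countably many neighbourhoods. Let $q$ be the limit of a convergent subsequence $\langle q_m\colon m\in M\rangle$. Then $q\in U$ and $\Anc(q)\supseteq\Anc(p)$.

Let $y\in\Anc(q)\sm\Anc(p)$. Almost all $q_m$ with $m\in M$ contain $T^{r(y)}(y)$. By the choice of the sequence, $y$ is therefore not an ancestor of any $q_i$. By \eqref{eq:point}, for almost all $m\in M$ there is $u_m\in\Anc(q_m)\cap D^{r(y)}(y)$. We have $u_m\ne y$, so $\ell(u_m)<\ell(y)$. Also $u_m\notin\Anc(p)$, since otherwise $T^{r(y)}(y)\in p$ by \eqref{eq:point}. Thus $\mu(q_m)<\ell(y)$ for almost all $m\in M$, and $(*)$ follows.

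Now put
\[E_k=\big\{q\in A^{(k)}\colon\mu(q)\ge k\big\}\qquad(k\io).\]
Then $E_0=A$. If $p\in\overline{E_k}$, then $(*)$ with all $C_m=E_k$ shows that every clopen neighbourhood of $p$ meets $E_{k+1}$. Hence $p\in\overline{E_k}$ for every $k$.

If $\delta<\w$, apply $(*)$ with all $C_m=E_{\delta-1}$. We get $q\in A^{(\delta)}$ with $\Anc(q)\supseteq\Anc(p)$ and $\mu(q)\ge\delta$. All ancestors have level below $\delta$, so $\Anc(q)=\Anc(p)$. Thus $p=q\in A^{(\delta)}$.

If $\delta=\w$, apply $(*)$ with $C_m=E_m$. We get $q\in A^{(\w+1)}$ with $\Anc(q)\supseteq\Anc(p)$. Since $\mu(q_m)\ge m$, we must have $\mu(q)=\w$. Thus $p=q\in A^{(\w+1)}$.

\medskip

Together, the two bounds show that $K_n$ is sequential of order $n$ for $1\le n<\w$, and that $K_\w$ is sequential of order $\w+1$.

For the remaining value $\alpha=\w$, let $K^*$ be the one-point compactification of the topological sum of the spaces $K_n$, $1\le n<\w$. If the added point belongs to $\overline{A}\sm A$, then $A$ meets infinitely many summands, so this point belongs to $A^{(1)}$. Any other point of $\overline{A}$ lies in some $K_n$, and hence in $A^{(n)}$. The summands have unbounded orders, so $K^*$ is sequential of order exactly $\w$.
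\end{proof}

\section{Consequences}

\subsection{Forcing axioms}

The equality $\frakb=\frakc$ follows from Martin's axiom, and hence from PFA. It also holds in the Hechler, Laver and Mathias models (see \cite{Bla10}).

\begin{corollary}\label{cor:MA}
Assuming Martin's axiom, or PFA, there is a compact sequential space of sequential order $\w+1$. In particular, neither axiom imposes a finite bound on the sequential order of compact spaces.
\end{corollary}

There is no conflict with the theorem of \cite{Dow11} quoted in the introduction. That theorem concerns scattered spaces in which the sequential orders agree with the scattering heights, and our construction imposes no such agreement.

\subsection{Scattered spaces}

The examples of order at most $\w$ are nevertheless scattered.

\begin{proposition}\label{prop:scattered}
For $1\le n<\w$, the space $K_n$ is scattered of finite height. Consequently, $K^*$ is scattered of countable height.
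\end{proposition}
\begin{proof}
It is enough to find bounded functions $\rho_n\colon K_n\to\w$ such that every $p\in K_n$ has a neighbourhood in which all other points $q$ satisfy $\rho_n(q)<\rho_n(p)$. The space $K_1$ is a convergent sequence, so $\rho_1$ exists. Given $\rho_n$, let $\pi\colon K_{n+1}\to K_n$ be the restriction map. With $N_n$ as in Lemma \ref{lem:bound}, put
\[\rho_{n+1}(p)=(N_n+1)\cdot\rho_n(\pi(p))+N_n-|\Anc(p)\cap G_n|.\]

Fix $p\in K_{n+1}$, and let $U$ be a neighbourhood of $\pi(p)$ as above for $\rho_n$. For $y\in\Anc(p)\cap G_n$ consider the set
\[J_y=\big\{m\io\colon T^{f_y(m)}(y_m)\in p\big\},\]
which depends only on $\pi(p)$. If $J_y$ is finite, choose $r_y$ with $J_y\sub r_y$; otherwise let $r_y=0$. Let $V$ be the intersection of $\pi^{-1}[U]$ with the finitely many sets $T^{r_y}(y)$, and let $q\in V\sm\{p\}$.

If $\pi(q)\ne\pi(p)$, then $\rho_n(\pi(q))<\rho_n(\pi(p))$, and so $\rho_{n+1}(q)<\rho_{n+1}(p)$.

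Suppose that $\pi(q)=\pi(p)$, and let $y\in\Anc(p)\cap G_n$. Either $q$ contains infinitely many of the sets $T^{f_y(m)}(y_m)$, or it contains $T^{r_y}(y)$ but none of these sets with $m\ge r_y$. In both cases $y\in\Anc(q)$. The points $p$ and $q$ are distinct and have the same ancestors below level $n$. So $q$ has strictly more ancestors of level $n$ than $p$, and again $\rho_{n+1}(q)<\rho_{n+1}(p)$.
\end{proof}

\subsection{Dual balls}

Mart\'inez-Cervantes \cite{MC18} proved that if $K$ is a scattered compact space of countable height, then the unit ball of $C(K)^*$ is sequential in the weak* topology. This ball contains $K$ as a closed subspace, so its sequential order is at least that of $K$. Taking $K=K^*$ gives the following.

\begin{corollary}
Assuming $\frakb=\frakc$, there is a Banach space $C(K)$ whose dual unit ball is weak* sequential and has infinite sequential order.
\end{corollary}

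\section{Open questions}

The classical form of the problem remains open.

\begin{question}
Is there in ZFC a compact sequential space of order greater than $2$?
\end{question}

Lemmas \ref{lem:bound} and \ref{lem:subsequence} need no additional axioms. A positive answer would therefore follow from any ZFC construction of a system as in Lemma \ref{lem:construction}. The following intermediate case would cover all models in which the splitting number $\fraks$ equals $\w_1$.

\begin{question}
Does $\fraks\le\frakb$ imply the conclusion of Theorem \ref{thm:main}?
\end{question}

The proof of Lemma \ref{lem:bound} uses that there are only finitely many levels below $k$, and we do not know how to continue the construction through a limit level.

\begin{question}
Assuming PFA, is there a compact sequential space of order greater than $\w+1$? Is there one of order $\w_1$?
\end{question}

\begin{thebibliography}{99}

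\bibitem{AF68} A.V. Arhangel'ski\u{\i}, S.P. Franklin, \textit{Ordinal invariants for topological spaces}, Michigan Math. J. 15 (1968), 313--320.

\bibitem{Bal89} Z. Balogh, \textit{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. 105 (1989), 755--764.

\bibitem{Bas74} A.I. Ba\v{s}kirov, \textit{The classification of quotient maps and sequential bicompacta}, Soviet Math. Dokl. 15 (1974), 1104--1109.

\bibitem{Bla10} A. Blass, \textit{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{vD84} E.K. van Douwen, \textit{The integers and topology}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 111--167.

\bibitem{Dow05} A. Dow, \textit{Sequential order under MA}, Topology Appl. 146/147 (2005), 501--510.

\bibitem{Dow07} A. Dow, \textit{Sequential order}, in: Open Problems in Topology II (E. Pearl, ed.), Elsevier, 2007.

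\bibitem{Dow11} A. Dow, \textit{Sequential order under PFA}, Canad. Math. Bull. 54 (2011), 270--276.

\bibitem{Fed76} V.V. Fedorchuk, \textit{Fully closed mappings and the consistency of some theorems of general topology with the axioms of set theory}, Math. USSR-Sb. 28 (1976), 1--26.

\bibitem{Fra67} S.P. Franklin, \textit{Spaces in which sequences suffice II}, Fund. Math. 61 (1967), 51--56.

\bibitem{Kan81} V. Kannan, \textit{Ordinal invariants in topology}, Mem. Amer. Math. Soc. 32 (1981), no. 245.

\bibitem{MC18} G. Mart\'inez-Cervantes, \textit{Banach spaces with weak*-sequential dual balls}, Proc. Amer. Math. Soc. 146 (2018), 1825--1832.

\bibitem{SZ21} D. Sobota, L. Zdomskyy, \textit{Minimally generated Boolean algebras and the Nikodym property}, arXiv:2105.12467 (2021).

\end{thebibliography}

\end{document}
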